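\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Car}{\mathcal{C}}

\title[Jumps and Weierstrass semigroups of HKG-covers]{When do the ramification jumps give the Weierstrass semigroup of a Harbater--Katz--Gabber cover?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\mathbb{P}^1$ be a Galois $p$-group cover in characteristic $p$ with a single ramified point. Karanikolopoulos and Kontogeorgis stated a formula for the Weierstrass semigroup at this point in terms of the ramification jumps. We show that the formula is false in every characteristic, and that neither of the two invariants determines the other. We replace it by two-sided bounds, valid for all covers, and characterize the covers for which it is true. It holds for all covers with group $G$ exactly when $G$ is cyclic. Explicit linear inequalities between the jumps imply it for every group. For abelian groups with first jump at least $3|G|$, these inequalities describe exactly the filtrations that force the formula. For arbitrary first jump they do so up to a bounded error.
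\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a Harbater--Katz--Gabber cover, or HKG-cover, we mean a Galois cover $X\to\mathbb{P}^1$ of smooth projective curves over $k$, with group a finite $p$-group $G$, which is \'etale over the affine line and totally ramified at the point $P$ above $\infty$. Every faithful action of $G$ on $k[[t]]$ comes from such a cover \cite{Ha,Ka}, so these curves make global methods available for local questions.

Two invariants are attached to $P$: the lower ramification filtration $(G_b)$ and the Weierstrass semigroup $H(P)$. The main results of Karanikolopoulos and Kontogeorgis \cite[Theorems 13 and 14]{KK} assert, for $p\geq5$, that
\begin{equation}\label{KK}
H(P)=\big\langle\, |G|,\ |G_{b+1}|\cdot b\ :\ b \text{ a jump of the filtration}\,\big\rangle ,
\end{equation}
and that the ramification groups are the kernels of the actions of $G$ on the spaces $L(mP)$. These statements are used in \cite{KT} to describe finite subgroups of the Nottingham group.

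Both assertions are false. For $p=5$ and the cover $y^5-y=x^2$, $z^5-z=x^3$, eq.~\eqref{KK} predicts $\langle 7,10,25\rangle$, whereas the semigroup is
\[
\langle 10,15,17,22,24,29,31,36,38\rangle,
\]
see example \ref{ex5}. We have two aims:
\begin{enumerate}
\item[(I)] to prove a statement that holds for all HKG-covers in all characteristics, and of which eq.~\eqref{KK} is the extremal case;
\item[(II)] to find the groups and the ramification filtrations for which eq.~\eqref{KK} is always true.
\end{enumerate}

It turns out that eq.~\eqref{KK} is equivalent to the existence of Artin--Schreier generators in \emph{global standard form} along the ramification tower. For cyclic groups such generators are due to Madden \cite{Ma}, see also \cite{BC}. Garnek \cite[section 7]{Ga} obtained them for sufficiently ramified $\Z/p\Z$-covers, and our sufficient condition is an argument of that type, applied layer by layer. Marques and Ward \cite{MW} study towers with such generators and leave open when they exist. The closest thing to a counterexample that we know in the literature is the Suzuki curve, whose semigroup has four generators \cite{Mat}; it lives in characteristic $2$, which \cite{KK} excludes. The main work below is the proof that the sufficient condition is also necessary.

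\begin{remark}
We prove necessity for abelian groups only, and leave it open for non-abelian filtrations. The symmetry of $H(P)$ and the basis of polydifferentials in \cite[section 6]{KK} depend only on the divisor of $dx$ and are not affected by our counterexamples.
\end{remark}

The article is organized as follows. Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:count} proves the general bounds and gives the counterexamples. Section \ref{sec:twist} proves necessity, by twisting a cover without changing its filtration. Section \ref{sec:appl} treats cyclic groups and big actions.

\section{Definitions and main results}\label{sec:main}

\subsection{Ramification filtration}
Let $|G|=p^n$. Refine the lower ramification filtration to a chain of normal subgroups
\[
G=N_0\supset N_1\supset\cdots\supset N_n=\{1\},\qquad [N_{i-1}:N_i]=p,
\]
and define $b_i$ by $G_{b_i+1}\subseteq N_i\subset N_{i-1}\subseteq G_{b_i}$. Then $b_1\leq\cdots\leq b_n$ are the jumps, counted with multiplicity. The curve $X_i=X/N_i$ is an HKG-cover with jumps $b_1,\dots,b_i$, by \cite[IV, Prop.~3]{Se}. We denote its genus by $g_i$ and its ramified point by $Q_i$. The \emph{$i$-th layer} $X_i\to X_{i-1}$ has degree $p$ and jump $b_i$, so $p\nmid b_i$. Its group is central in $G/N_i$, and we fix a generator $\sigma_i$ of it. Put
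\[
\beta_i=\frac{b_i}{p^i},\qquad d_i=(p-1)(\beta_1+\cdots+\beta_i),\qquad u_i=\beta_i+d_i=p\beta_i+d_{i-1},
\]
with $d_0=0$. The $u_i$ are the upper jumps.

\subsection{Weierstrass semigroups}
Let $X_0=\mathbb{P}^1$ have coordinate $x$. Let $A_i$ be the ring of functions on $X_i$ regular away from $Q_i$, and let $L_i$ be the completion of $k(X_i)$ at $Q_i$. Thus $A_0=k[x]$ and $K:=L_0=k((1/x))$. For $f\in L_i$ put
\[
\deg f=-v_{Q_i}(f)/p^i .
\]
This does not depend on $i$, and $\deg x=1$. We write $O(\xi)$ for the set of elements of degree at most $\xi$, and $\wp(f)=f^p-f$. The Weierstrass semigroup is $H(P)=\{p^n\deg f: 0\neq f\in A_n\}$.

Set $\bar m_i=p^n\beta_i$. The right hand side of eq.~\eqref{KK} is $\langle p^n,\bar m_1,\dots,\bar m_n\rangle$: within a block of equal jumps $b$, the last $\bar m_i$ equals $|G_{b+1}|\,b$ and divides the others.

\begin{definition}
An HKG-cover is \emph{standard} if it satisfies eq.~\eqref{KK}.
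\end{definition}

For a sequence $\gamma=(\gamma_1,\dots,\gamma_i)$ of positive numbers, let $S(\gamma;\xi)$ be the number of integer tuples $(a_0,\dots,a_i)$ with
\[
a_0\geq0,\qquad 0\leq a_1,\dots,a_i<p,\qquad a_0+a_1\gamma_1+\cdots+a_i\gamma_i\leq\xi .
\]

\subsection{Representation filtration}
As in \cite{KK}, this is the decreasing sequence of kernels of the representations $G\to\mathrm{GL}(L(mP))$, $m\geq0$. We write $\ell(mP)=\dim L(mP)$.

\subsection{Main results}
The first theorem holds for every HKG-cover.

\begin{theorem}\label{A}
Let $\beta=(\beta_1,\dots,\beta_n)$ and $\gamma_i=\max(\beta_i,\,d_{i-1}-1)$.
\begin{enumerate}
\item For all $m$ we have $S(\gamma;m/p^n)\leq\ell(mP)\leq S(\beta;m/p^n)$.
\item The following are equivalent:
\begin{enumerate}
\item $X$ is standard;
\item $\bar m_1,\dots,\bar m_n$ are pole numbers;
\item the upper bound in \textup{(1)} is an equality for all $m$;
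\item for each $i$ there is $y_i\in A_i$ with $\sigma_iy_i=y_i+1$ and $\deg y_i=\beta_i$.
\end{enumerate}
\item If $X$ is standard, the kernel of $G$ on $L(mP)$ is $N_i$, where $i$ is the largest index with $\bar m_i\leq m$, and $i=0$ if there is none. The representation and ramification filtrations then consist of the same groups if and only if $|G_{b+1}|\,b$ increases with the jump $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
See section \ref{sub:count}.
\end{proof}

The two bounds coincide when
\begin{equation}\label{R}
\beta_i>d_{i-1}-1\qquad\text{for } 2\leq i\leq n.
\end{equation}
Equivalent forms are $b_i>p(2g_{i-1}-1)$, and $\bar m_i+|G|>(p-1)(\bar m_1+\cdots+\bar m_{i-1})$. We say that the ramification filtration of $X$ \emph{forces} eq.~\eqref{KK} if every HKG-cover with the same group and the same filtration is standard.

\begin{theorem}\label{B}\leavevmode
\begin{enumerate}
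\item For any $G$, a filtration satisfying \eqref{R} forces eq.~\eqref{KK}.
\item Let $G$ be abelian, and assume $b_1\geq3|G|$ or $|G|=p^2$. Then the filtration forces eq.~\eqref{KK} if and only if it satisfies \eqref{R}.
\item Let $G$ be abelian and $b_1$ arbitrary. If the filtration forces eq.~\eqref{KK}, then $\beta_i>d_{i-1}-(1+3|G|)^n$ for all $i$.
\item The assumption in \textup{(2)} cannot be omitted: for $G=(\Z/3\Z)^3$ the upper jumps $1,4,8$ force eq.~\eqref{KK} and violate \eqref{R}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is proved in section \ref{sub:count}. Parts (2) and (3) are proved in section \ref{sub:nec}, except for the case $|G|=p^2$, which is proposition \ref{psquare}. Part (4) is example \ref{ex148}.
\end{proof}

\begin{theorem}\label{C}
Let $p$ be any prime.
\begin{enumerate}
\item All HKG-covers with group $G$ are standard if and only if $G$ is cyclic.
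\item For $G=(\Z/p\Z)^2$ there are two covers with the same jumps and different semigroups, and two covers with the same semigroup and different jumps.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is proved in section \ref{sub:cyclic}, and part (2) is example \ref{exall}.
\end{proof}

\section{Counting pole numbers}\label{sec:count}

\subsection{Estimates in the tower}
We write $\Tr_i$ for the trace from $L_i$ to $K$, and $f'=df/dx$.

\begin{lemma}\label{est}
Let $f\in L_i$.
\begin{enumerate}
\item[(a)] $\deg(\sigma_if-f)\leq\deg f-\beta_i$ and $\deg\Tr_if\leq\deg f-d_i$.
\item[(b)] $\operatorname{div}(dx)=(2g_i-2)Q_i$ on $X_i$, and $2g_i-1=p^i(d_i-1)$ is not a pole number at $Q_i$.
\item[(c)] $\deg f'\leq\deg f+d_i-1$, with equality if $p\nmid v_{Q_i}(f)$.
\item[(d)] $L_i=A_i+O(d_i-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) follows from the definition of $b_i$. The second follows because the trace of the $l$-th layer is $(\sigma_l-1)^{p-1}$. The differential $dx$ has no zero or pole away from $Q_i$. So $(2g_i-2)Q_i$ is canonical, and $2g_i-1$ is not a pole number. Riemann--Hurwitz gives $2g_i-1=p(2g_{i-1}-1)+(p-1)b_i$, which completes (b). Part (c) follows from (b), since $v(df)\geq v(f)-1$ with equality if $p\nmid v(f)$. Part (d) is the vanishing of $H^1(X_i,\mathcal{O}((2g_i-1)Q_i))$.
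\end{proof}

A \emph{local generator} of the $i$-th layer is an element $t\in L_i$ with $\sigma_it=t+1$ and $\deg t=\beta_i$. Local generators exist by Artin--Schreier theory. By lemma \ref{est}(a), no solution of $\sigma_it=t+1$ has smaller degree.

\begin{lemma}\label{gen}
There is $y_i\in A_i$ with $\sigma_iy_i=y_i+1$ and $\beta_i\leq\deg y_i\leq\gamma_i$.
\end{lemma}

\begin{proof}
Since $A_i/A_{i-1}$ is \'etale, there is $y\in A_i$ with $\sigma_iy=y+1$. If $t$ is a local generator, then $y-t\in L_{i-1}$. By lemma \ref{est}(d) there is $h\in A_{i-1}$ with $y-t-h\in O(d_{i-1}-1)$. Take $y_i=y-h$.
\end{proof}

\subsection{Proof of theorem \ref{A} and of theorem \ref{B}(1)}\label{sub:count}

(1) The monomials $x^{a_0}y_1^{a_1}\cdots y_n^{a_n}$ with $a_1,\dots,a_n<p$ are linearly independent, so lemma \ref{gen} gives the lower bound.

For the upper bound we filter by the kernels of the powers of $\sigma_i-1$, a device familiar from \cite{VM}. Put $A_i(\xi)=A_i\cap O(\xi)$ and $V_l=A_i(\xi)\cap\ker(\sigma_i-1)^l$, so that $V_0=0$ and $V_p=A_i(\xi)$. By lemma \ref{est}(a) we have injections
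\begin{equation}\label{inj}
(\sigma_i-1)^l:\ V_{l+1}/V_l\hookrightarrow A_{i-1}(\xi-l\beta_i),\qquad 0\leq l<p.
\end{equation}
By induction on $i$,
\begin{equation}\label{chain}
\dim A_i(\xi)\leq\sum_{l=0}^{p-1}\dim A_{i-1}(\xi-l\beta_i)\leq S(\beta_1,\dots,\beta_i;\xi).
\end{equation}

(2) Clearly (a) and (d) each imply (b). Assume (b). The denominator of $\beta_i$ is exactly $p^i$, so the numbers $a_0p^n+\sum a_i\bar m_i$ with $a_0\geq 0$ and $0\leq a_1,\dots,a_n<p$ are distinct. They are pole numbers, and $S(\beta;m/p^n)$ of them are at most $m$. By (1) there are no other pole numbers. This proves (a) and (c).

Assume (c). Then both inequalities in eq.~\eqref{chain} are equalities for $i=n$ and all $\xi$, and by descending induction the same holds for all $i$. So the maps \eqref{inj} are bijective. For $l=1$ and $\xi=\beta_i$, a preimage of the constant $1$ gives the element $y_i$ of (d).

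(3) Take the $y_i$ of (d). The monomials above have distinct degrees, and by (c) those of pole order at most $m$ form a basis of $L(mP)$. Hence $L(mP)\subseteq A_i$ for the stated index $i$. If $i\geq1$, then $y_i\in L(mP)$ has valuation prime to $p$ on $X_i$, so its stabilizer in $G/N_i$ is trivial. Thus the kernel is $N_i$. It follows that, for $i\geq 1$, the group $N_i$ occurs as a kernel exactly when $\bar m_i<\bar m_l$ for all $l>i$. Since $\bar m_i$ decreases within a block of equal jumps, the last assertion follows.

Finally, if \eqref{R} holds then $\gamma=\beta$, and $X$ is standard by (1) and (2). \qed

\medskip
Note that by condition (d), if $X$ is standard then so is every $X_i$.

\subsection{Examples}
If $p\nmid v_P(f)$ and $\sigma\in G_b\setminus G_{b+1}$, then $v_P(\sigma f-f)=v_P(f)+b$. This gives the following rule, which underlies \cite{Ko}:
\begin{equation}\label{rule}
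m\in H(P),\ p\nmid m\quad\Longrightarrow\quad m-b_i\in H(P)\text{ for all } i.
\end{equation}

\begin{example}\label{ex5}
Let $p=5$ and let $X$ be given by $y^5-y=x^2$, $z^5-z=x^3$. The upper jumps are $2,3$, the lower jumps are $2,7$, and the genus is $22$. By theorem \ref{A}(1) the numbers $1,\dots,6$ are gaps. By \eqref{rule}, a number $m$ prime to $5$ is a gap as soon as $m-2$ or $m-7$ is one. This yields successively the gaps
\[
7,\,8,\,9,\,11,\,12,\,13,\,14,\,16,\,18,\,19,\,21,\,23,\,26,\,28,\,33.
\]
Together with $43$, from lemma \ref{est}(b), we have found all $22$ gaps. Hence $H(P)$ has the nine minimal generators listed in the introduction, while \cite[Theorem 13]{KK} allows at most three.

The functions $y$ and $z$ have pole orders $10$ and $15$. So the representation on $L(mP)$ first becomes faithful at $m=15$, which is divisible by $p$. This contradicts \cite[Lemma 24]{KK}. The proof of that lemma assumes that certain generators of the function field also generate the ring of functions regular away from the ramified point.
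\end{example}

\begin{example}\label{exall}
Let $p$ be any prime, let $m>4p^2$ be prime to $p$, and let $\lambda\in k\setminus\mathbb{F}_p$. Consider the three $(\Z/p\Z)^2$-covers
\begin{align*}
X^{(1)}&:\quad y^p-y=x^m, & z^p-z&=\lambda^px^m,\\
X^{(2)}&:\quad y^p-y=x^m, & z^p-z&=\lambda^px^m+x^{m-p^2},\\
X^{(3)}&:\quad y^p-y=x^{m-p^2}, & z^p-z&=x^{m+p}.
\end{align*}
Each has the shape $\wp(y)=f$, $\wp(z)=\mu^pf$, with $\mu=\lambda$, $\lambda+x^{-p}$ and $x^{p+1}$ respectively. Locally these are one-dimensional extensions in the sense of Elder \cite{El}. The function $w=z-\mu y$ satisfies $\wp(w)=(\mu-\mu^p)y$, which determines its degree.

The first two covers have $b_1=b_2=m$, and on both $\deg w=m/p^2$. On $X^{(1)}$ we have $w\in A_2$. So $X^{(1)}$ is standard, with semigroup $\langle p^2,m\rangle$.

The third cover has upper jumps $m-p^2$, $m+p$ and lower jumps $m-p^2$, $m+p^3$. Here $w\in A_2$ has pole order $m+p^3$. So $X^{(3)}$ is standard, with semigroup
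\[
\Sigma=\langle p^2,\ p(m-p^2),\ m+p^3\rangle .
\]

On $X^{(2)}$ the functions $x$, $\ z-\lambda y=w+x^{-p}y$ and $x^pw$ lie in $A_2$, and their pole orders are the three generators of $\Sigma$. By lemma \ref{est}(b), $X^{(2)}$ and $X^{(3)}$ have the same genus. So the semigroup of $X^{(2)}$ is also $\Sigma$. Since $m\notin\Sigma$, this cover is not standard. This proves theorem \ref{C}(2).

On $X^{(3)}$ we have $\bar m_2<\bar m_1$. By theorem \ref{A}(3) its representation filtration has one jump, while its ramification filtration has two. So the second assertion of \cite{KK} can fail even for a standard cover.
\end{example}

\section{Twisting a cover}\label{sec:twist}

\subsection{Twists}
If the $i$-th layer is given by $\wp(y)=a$ with $\sigma_iy=y+1$, its \emph{twist} by $f\in k[x]$ is given by $\wp(\tilde y)=a+f$. Equivalently, the homomorphism $\pi_1(\mathbb{A}^1)\to G/N_i$ is multiplied by the Artin--Schreier character of $f$, with values in the central subgroup $\langle\sigma_i\rangle$.

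We use two facts from Artin--Schreier--Witt theory \cite{Sch,Gar}.
\begin{enumerate}
\item[(W1)] For $f\in k[x]$, the character defined by the Witt vector $(f,0,\dots,0)$ of length $s+1$ has all its upper jumps at most $p^s\deg f$.
\item[(W2)] The upper jumps of a cyclic $p$-extension of $K$ satisfy $u_{i+1}\geq pu_i$.
\end{enumerate}
Applying (W2) to the cyclic quotients of an abelian group $G$, we get $(G^u)^p\subseteq G^{pu}$ for its upper filtration.

\begin{lemma}\label{twist}
Let $G$ be abelian and let $f\in k[x]$ satisfy $\deg f<u_i$. There is an HKG-cover $\tilde X$, with the same group and filtration as $X$, such that $\tilde X_{i-1}=X_{i-1}$ and whose $i$-th layer is the twist by $f$ of that of $X$. If $X$ and $\tilde X$ are both standard, then
\[
f\in\wp(A_{i-1})+O(p\beta_i).
\]
\end{lemma}

\begin{proof}
We may assume $\deg f>0$. Let $\varphi:\pi_1(\mathbb{A}^1)\to G$ define $X$, and let $I^u\subseteq\pi_1(\mathbb{A}^1)$ be the upper ramification groups at infinity. Lift $\sigma_i$ to $\sigma\in N_{i-1}\subseteq G^{u_i}$. Let $\chi$ be the character of $(f,0,\dots,0)$ with values in $\Z/\operatorname{ord}(\sigma)\Z$, and put $\tilde\varphi=\varphi\cdot\sigma^\chi$.

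Given $u>0$, let $s\geq0$ be minimal with $p^s\deg f\geq u$. By (W1), $\chi$ is divisible by $p^s$ on $I^u$. Moreover $\sigma^{p^s}\in G^{p^su_i}$ and $p^su_i>u$. So $\tilde\varphi$ and $\varphi$ agree on $I^u$ modulo $\bigcup_{v>u}G^v$. Descending induction over the jumps gives $\tilde\varphi(I^u)=G^u$ for all $u>0$. Thus $\tilde\varphi$ defines the required cover.

If both covers are standard, take $y_i$ and $\tilde y_i$ as in theorem \ref{A}(2d). Then $\wp(\tilde y_i)$ and $\wp(y_i)+f$ have the same class in $A_{i-1}/\wp(A_{i-1})$, and $\wp(\tilde y_i)$, $\wp(y_i)$ have degree $p\beta_i$.
\end{proof}

\subsection{Approximate $p$-th roots}
Let $t$ be a local generator of the $i$-th layer. Its valuation is prime to $p$, so each $f\in L_i$ can be written uniquely as $f=\sum_{l=0}^{p-1}f_l^pt^l$. Define
\[
R_i(f)=f_0,\qquad \eta_i=(t/t')^{p-1}.
\]
The map $R_i$ is additive, $R_i(1)=1$, and $R_i(h^pf)=hR_i(f)$. The nonzero summands $f_l^pt^l$ have distinct valuations, so $\deg R_i(f)\leq(\deg f)/p$. Lemma \ref{est}(c) gives $\deg\eta_i=-(p-1)(d_i-1)$.

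Let $\Car(f)\,dx$ be the image of $f\,dx$ under the Cartier operator. On $K$, the map $\Car$ sends $cx^{pl-1}$ to $c^{1/p}x^{l-1}$ and kills the other monomials.

\begin{lemma}\label{root}
Let $f\in K$, $\phi\in L_i$ and $a=\wp(t)\in L_{i-1}$.
\begin{enumerate}
\item[(a)] $\deg(f-R_i(f)^p)\leq\deg f-d_i$.
\item[(b)] $\Tr_i(\phi R_i(f))=\Car\big(f\Tr_i(\phi^p\eta_i)\big)$.
\item[(c)] $\Tr_{L_i/L_{i-1}}\eta_i=-(a')^{1-p}$.
\item[(d)] $\deg a'=u_i-1$, and $\deg(\tau a'/a'-1)\leq-(p-1)\beta_i$ for all $\tau\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f-R_i(f)^p$ is nonzero, its valuation is prime to $p$. Its derivative is $f'$, which has degree at most $\deg f-1$. Apply lemma \ref{est}(c).

(b) We have $f\eta_i\,dx=(t/t')^pf\,dt/t$, and the Cartier operator sends $f\,dt/t$ to $f_0\,dt/t$. Hence $R_i(f)=\Car(f\eta_i)$ and $\phi R_i(f)=\Car(f\phi^p\eta_i)$. Since $\Car$ commutes with $G$, it commutes with the trace.

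(c) We have $t'=-a'$, and the trace of $t^{p-1}$ is $-1$.

(d) Lemma \ref{est}(c) gives $\deg t'=u_i-1$. Since $\sigma_i$ is central, $\tau t-t$ lies in $L_{i-1}$, and its degree is at most $\beta_i$. So its derivative has degree at most $\beta_i+d_{i-1}-1=u_i-1-(p-1)\beta_i$.
\end{proof}

Part (d) lets us move powers of $a'$ through the trace, by means of the identity
\begin{equation}\label{move}
\Tr_{i-1}(F\psi)-\psi\Tr_{i-1}F=\sum_{\tau\in G/N_{i-1}}\tau(F)\,(\tau\psi-\psi),\qquad F,\psi\in L_{i-1}.
\end{equation}

\subsection{Necessity of the inequalities}\label{sub:nec}
The trace of an element of $A_i$ is a polynomial in $x$. To show that an approximate $p$-th root is far from $A_i$, it is therefore enough to find a sufficiently large negative power of $x$ in its trace. We arrange this by twisting the lower layers one after another.

\begin{proposition}\label{nec}
Let $G$ be abelian, and assume that the filtration of $X$ forces eq.~\eqref{KK}. Let $j$ be an index with
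\begin{equation}\label{big}
p\beta_j\geq3|G|E,\qquad\text{where } E=1+d_{j-1}.
\end{equation}
Then $\beta_{i+1}>d_i-E$ for all $j\leq i<n$.
\end{proposition}

\begin{proof}
Suppose not, and let $r\geq j$ be the first index at which the inequality fails. The denominator of $\beta_{r+1}$ is $p^{r+1}$, whereas $d_r-E\in p^{-r}\Z$. Hence
\begin{equation}\label{fail}
\beta_{r+1}<d_r-E,\qquad\text{and}\qquad\beta_i>d_{i-1}-E\quad\text{for } j<i\leq r.
\end{equation}
Since $X$ is standard, we may take the $y_i$ of theorem \ref{A}(2d) and put
\[
\phi=(-1)^{j-1}(y_1\cdots y_{j-1})^{p-1}\in A_{j-1},\qquad \phi_i=\phi^{\,p^{r+1-i}}\quad(j\leq i\leq r+1).
\]
Then $\deg\phi=d_{j-1}$ and $\Tr_{j-1}\phi_i=1$. For $j=1$ we simply have $\phi=1$.

Once a local generator of the $i$-th layer is chosen, where $j\leq i\leq r$, define
\[
T_i=\Tr_i(\phi_i\eta_i)\in K,\qquad\nu_i=\deg T_i+(p+1)d_i-(p-1).
\]
Suppose $T_i\neq0$, and let $e$ be an integer with $e+\deg T_i\equiv-1\pmod p$. Since $\phi_{i+1}^p=\phi_i$, lemma \ref{root}(b) gives
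\begin{equation}\label{key}
\deg\Tr_i\big(\phi_{i+1}R_i(x^e)\big)=\frac{e+\deg T_i+1}{p}-1=\frac{e+\nu_i-(p+1)d_i}{p}.
\end{equation}

We will twist the layers $j+1,\dots,r$ in turn, and choose local generators, so that
\begin{equation}\label{rec}
\nu_j\geq(p-1)\beta_j,\qquad\nu_i\geq\nu_{i-1}/p-2\quad(j<i\leq r).
\end{equation}
Twisting the $i$-th layer changes neither $\phi$ nor $T_j,\dots,T_{i-1}$. Since $p^{i-j}\leq|G|/p^2$, the inequalities \eqref{rec} up to the index $i$, together with \eqref{big}, imply
\begin{equation}\label{margin}
\nu_i>\frac{(p-1)\beta_j}{p^{i-j}}-4\geq3p(p-1)E-4\geq pE.
\end{equation}

\smallskip
\emph{Step 1: the layer $j$.} Choose any local generator $t$, and put $a=\wp(t)$ and $\psi=(a')^{1-p}$. By lemma \ref{root}(c), $T_j=-\Tr_{j-1}(\phi_j\psi)$. By \eqref{big} we have $\deg\phi_j\leq|G|E/p<(p-1)\beta_j$. So eq.~\eqref{move} and lemma \ref{root}(d) show that
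\[
\deg T_j=\deg\psi=-(p-1)(u_j-1).
\]
Therefore $\nu_j=(p+1)d_j-(p-1)u_j=(p-1)\beta_j+2d_{j-1}$, as required.

\smallskip
\emph{Step 2: a layer $i$ with $j<i\leq r$.} In this case $|G|\geq8$ and $d_{i-1}\geq(p-1)\beta_j\geq\frac32|G|E$. Hence $E\leq d_{i-1}/12$ and $\deg\phi_i\leq|G|E/4\leq d_{i-1}/6$. With \eqref{fail} this gives
\begin{equation}\label{room}
p(p-1)\beta_i>\tfrac{11}{6}\,d_{i-1}>\big(1+\tfrac1p\big)d_{i-1}+\deg\phi_i .
\end{equation}

Let $t$ be a local generator of the $i$-th layer, and put $a=\wp(t)$ and $\psi=(a')^{-p}$. Let $e$ be one of the two largest integers less than $u_i$ with $e+\deg T_{i-1}\equiv-1\pmod p$. Then $e\geq u_i-2p>0$. Put
\[
h=R_{i-1}(x^e),\qquad W=\Tr_{i-1}(\phi_ih\psi)\in K.
\]
By eq.~\eqref{move} and lemma \ref{root}(d), the difference $W-\psi\Tr_{i-1}(\phi_ih)$ has degree at most
\[
\deg\psi+\deg\phi_i+e/p-p(p-1)\beta_i.
\]
By \eqref{key}, \eqref{room} and $\nu_{i-1}>0$, this is less than the degree of $\psi\Tr_{i-1}(\phi_ih)$. Hence
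\[
\deg W=-p(u_i-1)+\frac{e+\nu_{i-1}-(p+1)d_{i-1}}{p}.
\]
The two choices of $e$ give consecutive integers here. We fix one for which $p\nmid\deg W$, so that $\deg W'=\deg W-1$.

For $s\in k$, twist the $i$-th layer by $s^px^e$, using lemma \ref{twist}. Locally the new layer is given by $\wp(t_s)=a_s$, where
\[
a_s=a+s^px^e-\wp(sh)=a+s^p(x^e-h^p)+sh.
\]
By lemma \ref{root}(a), $\deg(x^e-h^p)<u_i-d_{i-1}=p\beta_i$. By \eqref{room}, $\deg h<u_i/p<p\beta_i$. So $\deg a_s=p\beta_i$, and $t_s$ is a local generator. We have
\[
a_s'=a'+s^pex^{e-1}+sh',
\]
and both $x^{e-1}$ and $h'$ have smaller degree than $a'$. Therefore
\[
(a_s')^{1-p}=\big(a'+s^pex^{e-1}+sh'\big)\,\psi\sum_{l\geq0}(-1)^l\Big(\frac{s^pex^{e-1}+sh'}{a'}\Big)^{pl}
\]
is a power series in $s$ whose coefficients tend to $0$ in $L_{i-1}$. The coefficient of $s^1$ is $h'\psi$.

It follows that in $T_i=-\Tr_{i-1}(\phi_i(a_s')^{1-p})$, the coefficient of each power of $x$ is a polynomial in $s$. Since $\phi_i$ and $\psi$ are $p$-th powers, the part of $T_i$ that is linear in $s$ is
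\[
-s\Tr_{i-1}(\phi_ih'\psi)=-sW'.
\]
So $\deg T_i\geq\deg W-1$ for all but finitely many $s$. Fix such an $s$, and replace $X$ by the twisted cover. Using $pd_i-d_{i-1}=(p-1)u_i$, we obtain
\[
\nu_i\geq\deg W+(p+1)d_i-p=\frac{e-u_i+\nu_{i-1}}{p}\geq\frac{\nu_{i-1}}{p}-2 .
\]
This completes the proof of \eqref{rec}.

\smallskip
\emph{Step 3: the layer $r+1$.} Write $R=R_r$, and put $B=\beta_{r+1}+d_{j-1}-d_r$. By \eqref{fail} we have $B<-1$, and in particular $d_r-d_{j-1}>1$. By lemma \ref{est}(a),
\[
\deg T_r\leq pd_{j-1}-(p-1)(d_r-1)-d_r<-1.
\]
So $e_1=-1-\deg T_r$ is a positive integer. Let $e_0$ be the largest integer less than $u_{r+1}$ that is congruent to $e_1$ modulo $p$, and let $e=\min(e_0,e_1)>0$.

By \eqref{key}, the element $\Tr_r(\phi R(x^e))$ has some degree $\lambda\leq-1$. If $e=e_1$, then $\lambda=-1>B$. If $e=e_0$, then $e\geq p\beta_{r+1}+d_r-p$, and \eqref{key} and \eqref{margin} give
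\[
\lambda\geq\beta_{r+1}-d_r-1+\nu_r/p>B.
\]
In both cases
\begin{equation}\label{contra}
\Tr_r(\phi R(x^e))\notin k[x]+O(B).
\end{equation}

On the other hand, all covers with our filtration are standard. By lemma \ref{twist}, for each $c\in k$ there is $h_c\in A_r$ with
\[
cx^e-\wp(h_c)\in O(p\beta_{r+1}).
\]
In particular $\deg h_c\leq\max(e/p,\beta_{r+1})$. Applying $R$ gives $h_c\equiv c^{1/p}R(x^e)+R(h_c)$ modulo $O(\beta_{r+1})$. By iteration,
\[
h_c\equiv\sum_{l=1}^Jc^{1/p^l}R^l(x^e)\pmod{O(\beta_{r+1})}
\]
for some $J\geq 1$ independent of $c$. Multiply by $\phi$ and take traces. Since $\Tr_r(\phi h_c)\in k[x]$, lemma \ref{est}(a) yields
\[
\sum_{l=1}^Jc^{1/p^l}\Tr_r(\phi R^l(x^e))\in k[x]+O(B)\qquad\text{for all } c\in k.
\]
The functions $c\mapsto c^{1/p^l}$ are linearly independent over $k$. So each of the traces lies in the vector space $k[x]+O(B)$. For $l=1$ this contradicts \eqref{contra}.
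\end{proof}

\begin{proof}[Proof of theorem \ref{B}(2) for $b_1\geq3|G|$, and of theorem \ref{B}(3)]
If $b_1\geq3|G|$, then \eqref{big} holds for $j=1$ with $E=1$, and proposition \ref{nec} gives \eqref{R}.

In general, let $j$ be the first index satisfying \eqref{big}, with $j=n+1$ if there is none. For $l<j$ we have $1+d_l<(1+3|G|)(1+d_{l-1})$, so $1+d_{j-1}\leq(1+3|G|)^n$. The inequality in (3) is then trivial for $i\leq j$, and follows from proposition \ref{nec} for $i>j$.
\end{proof}

\subsection{Small jumps}

\begin{proposition}\label{psquare}
If $|G|=p^2$ and \eqref{R} fails, the filtration does not force eq.~\eqref{KK}.
\end{proposition}

\begin{proof}
We have $b_2/p\leq2g_1-1$, and equality is impossible because $p\nmid b_2$. The group is not cyclic, since otherwise (W2) gives $p\beta_2\geq pu_1-d_1\geq pd_1$. So the second layer is given by $\wp(z)=f$, with $f\in k[x]$ of degree $u_2$.

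The interval $(b_2/p,u_2]$ has length $b_1-b_1/p$ and an integer as right end point. It therefore contains $b_1-\lfloor b_1/p\rfloor\geq\min(p,b_1)$ consecutive integers. If they all belonged to $H(Q_1)=\langle p,b_1\rangle$, so would every larger integer, including the gap $2g_1-1$. So the interval contains a gap $e$ of $H(Q_1)$.

Now if a polynomial of degree greater than $p\beta_2=b_2/p$ lies in $\wp(h)+O(p\beta_2)$ with $h\in A_1$, its degree is the pole order of $h$ at $Q_1$. If $X$ is standard, this applies to $f$ by theorem \ref{A}(2d), so $e\neq u_2$. Then by lemma \ref{twist} the twist of $X$ by $x^e$ has the same filtration and is not standard.
\end{proof}

\begin{example}\label{ex148}
Let $p=3$, and let $X$ be any $(\Z/3\Z)^3$-cover with upper jumps $1,4,8$. Then
\[
\beta=\big(\tfrac13,\tfrac{10}9,\tfrac{46}{27}\big),\qquad d_1=\tfrac23,\qquad d_2=\tfrac{26}9.
\]
So \eqref{R} holds for $i=2$ and fails for $i=3$. The curve $X_2$ is standard, of genus $9$, with $H(Q_2)=\langle3,10\rangle$. We show that $X$ is standard as well. Let the second and third layers be $\wp(z_2)=f_2$ and $\wp(z_3)=f_3$, where $f_2,f_3\in k[x]$ have degrees $4$ and $8$.

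Put $h=R_1(f_2)$. By lemma \ref{root}(a), $z_2-h$ is a local generator, and $a=\wp(z_2-h)$ satisfies $a'=f_2'(1+\theta)$ with $\theta=h'/f_2'$. Lemma \ref{est} gives $\deg\theta\leq-2$ and $\deg\Tr_1h\leq0$. Hence $\Tr_1(1+\theta)=(\Tr_1h)'/f_2'$ has degree at most $-5$. By lemma \ref{root}(c),
\[
T:=\Tr_2\eta_2=-(f_2')^{-2}\,\Tr_1\frac{1+\theta}{1+\theta^3}
\]
has degree at most $-11$.

Put $F=R_2(f_3)$. By lemma \ref{root}(a), $z_3-F$ is a local generator of the third layer. By lemma \ref{root}(b), $\Tr_2F=\Car(f_3T)$ has degree at most $-2$, so $F\,dx$ has residue $0$ at $Q_2$. The holomorphic differentials on $X_2$ that vanish to order at least $15$ at $Q_2$ are the constant multiples of $dx$. By Serre duality there is $F_0\in A_2$ with $\deg(F-F_0)\leq15/9<\beta_3$. Then $y_3=z_3-F_0$ satisfies condition (d) of theorem \ref{A}.
\end{example}

\section{Applications}\label{sec:appl}

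\subsection{Cyclic and non-cyclic groups}\label{sub:cyclic}
We prove theorem \ref{C}(1). Let $G$ be cyclic. We claim that $\beta_i\geq d_{i-1}$ for all $i$, which is clear for $i=1$. If it holds for $i$, then $p\beta_i\geq d_i$, and (W2) gives
\[
p\beta_{i+1}=u_{i+1}-d_i\geq p\beta_i+(p-1)d_i\geq pd_i.
\]
So \eqref{R} holds and every cover is standard. This recovers Madden's standard form \cite{Ma} for covers with one branch point.

Let $G$ be non-cyclic. It has a normal subgroup $N$ with $G/N\cong(\Z/p\Z)^2$. Start from the non-standard $G/N$-cover $X^{(2)}$ of example \ref{exall}, and write $G$ as a succession of central extensions of $G/N$ by groups of order $p$. The group $\pi_1(\mathbb{A}^1)$ has $p$-cohomological dimension one, so at each stage the homomorphism defining the cover lifts.

Multiply the lift by the Artin--Schreier character of $x^e$, where $p\nmid e$ and $e$ exceeds all upper jumps of the lift. The image of $I^e$ is then the new central subgroup. So the modified lift defines an HKG-cover, and this subgroup is its last nontrivial ramification group. In the end we obtain a $G$-cover $X$ with $X_2=X^{(2)}$. As $X_2$ is not standard, neither is $X$. \qed

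\subsection{Big actions}
An action of a $p$-group $G$ on a curve of genus $g$ is big if $|G|/g>2p/(p-1)$, see \cite{LM}. In \cite[section 5.1]{KK}, eq.~\eqref{KK} is applied to these actions. It fails for them too, in every characteristic.

Let $q_0\geq p$ be a power of $p$ and let $q=pq_0^2$. Consider the curve of Suzuki type (compare \cite{BoC})
\[
y^q-y=x^{q_0}(x^q-x),
\]
with the group $G$ of the $q^2$ automorphisms $(x,y)\mapsto(x+a,\,y+a^{q_0}x+c)$, where $a,c\in\mathbb{F}_q$. It is an HKG-cover of the line with coordinate $x^q-x$.

Each degree $p$ subcover over the $x$-line has an equation $\wp(w)=\alpha(x^{q+q_0}-x^{1+q_0})$ with $\alpha\in\mathbb{F}_q^*$, and hence has jump $q/q_0+1=pq_0+1$. So the subgroup defined by $a=0$ has this single jump, and $2g=pq_0(q-1)$. In particular $|G|/g>2q_0$, and the action is big. The elements with $a\neq0$ have jump $1$ on the $x$-line, and therefore on the curve, by \cite[IV, Prop.~3]{Se}.

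Eq.~\eqref{KK} would give $H(P)=\langle q,\,pq_0+1\rangle$. The rule \eqref{rule} would then put $pq_0$ in $H(P)$, which is impossible because $pq_0$ is smaller than both generators.

\end{document}
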